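# A local principle for Rellich estimates, and factorization of elliptic operators under BMO conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\nabla\cdot A\nabla$ with complex, bounded, $t$-independent coefficients. We prove that the Rellich estimate $\|\Lambda_Af\|_2\lesssim\|\nabla f\|_2$ holds whenever, on each cube, $A$ is close in mean to some matrix satisfying that estimate with a uniform constant. The comparison matrix may change from cube to cube, and no summability over scales is required. This extends the $L^\infty$ perturbation theory for this estimate to BMO-type perturbations. It yields the Maekawa–Miura factorization theorem for three new classes of coefficients.

## 1. Introduction

Let $\mathcal A=-\nabla\cdot A\nabla$ on $\mathbb R^{d+1}=\{(x,t)\}$, $d\ge1$, where
$$A=A(x)=\begin{pmatrix}A'&r_1\\ r_2^{\top}&b\end{pmatrix},\qquad \operatorname{Re}\langle A\xi,\xi\rangle\ge\nu_1|\xi|^2,\quad |A\xi|\le\nu_2|\xi|\quad(\xi\in\mathbb C^{d+1}).$$
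We call such measurable matrices *elliptic* and write $A\in\mathcal E$. We take $0<\nu_1\le1\le\nu_2$.

For $f\in\dot H^{1/2}(\mathbb R^d)$, let $E_Af\in\dot H^1(\mathbb R^{d+1}_+)$ be the solution of $\mathcal Au=0$ with trace $f$. The Poisson semigroup is $e^{-tP_A}f=(E_Af)(\cdot,t)$. The Dirichlet–Neumann map is defined by $\langle\Lambda_Af,g\rangle=\iint A\nabla E_Af\cdot\overline{\nabla G}$, where $G\in\dot H^1$ is any extension of $g$.

We say that $A$ has **property (F)** if the following statements hold.

* $H^1(\mathbb R^d)$ embeds continuously in $D_{L^2}(\Lambda_A)\cap D_{L^2}(\Lambda_{A^*})$.
* The Poisson semigroups of $A$ and $A^*$ extend to strongly continuous analytic semigroups on $L^2$. Both generators have domain $H^1$, and $P_A=b^{-1}(\Lambda_A+r_2\cdot\nabla_x)$, with the analogous formula for $A^*$.
* With $\mathcal Q_A=b^{-1}(\bar bP_{A^*})^*$, the following identities hold in $L^2$, including equality of domains:
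$$-\nabla_x\cdot A'\nabla_x=b\,\mathcal Q_AP_A,\qquad \mathcal A=-b(\partial_t-\mathcal Q_A)(\partial_t+P_A).$$

### Previous results

Maekawa and Miura [MM, Theorem 1.3] obtain (F) under either of two hypotheses:

1. $A$ is Hermitian.
2. $\operatorname{div}r_j\in L^{d,\infty}+L^\infty$ with small $L^{d,\infty}$ part, $\operatorname{Im}(r_1+r_2)=0$, and $\operatorname{Im}b=0$. For $d=1$, finite measures replace $L^{d,\infty}$.

They treat Lipschitz coefficients in [MM2].

Property (F) follows from Rellich estimates for $A$ and $A^*$ (Section 7). For $K\ge1$ and $0<R\le\infty$, write $A\in\mathcal R(K,R)$ if
$$\|\Lambda_Af\|_2\le K\big(\|\nabla f\|_2+R^{-1}\|f\|_2\big)\qquad(f\in H^1(\mathbb R^d)).$$
This estimate is known for constant matrices, Hermitian matrices [JK, KP, AAM1], and block matrices [AHLMT]. It is also known for block triangular matrices with $r_1=0$, and for their modifications by divergence-free fields [AMM]. It is stable under perturbations that are small in $L^\infty$ [FJK, AAH, AAAHK, AAM1]. It fails in general, already for real matrices whose antisymmetric part has one large jump [KKPT].

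Two other lines of work do not give this $L^2$ estimate. For general real matrices, boundary value problems are solvable in some $L^p$, with $p$ depending on $A$ [HKMP]; see [PPU] for BMO antisymmetric parts. For coefficients close to VMO, [MMS] treats data of fractional smoothness $0<s<1$, with a smallness threshold that vanishes at $s=0$ and $s=1$.

### New results

Cubes are axis-parallel. We write $\ell(Q)$ for the side length and $(f)_Q$ for the mean of $f$ over $Q$.

**Theorem A (local principle).** *Given $d,\nu_1,\nu_2,K$, there are $\varepsilon>0$ and $K'<\infty$ with the following property. Let $A\in\mathcal E$ and $0<R\le\infty$. Suppose that for every cube $Q\subset\mathbb R^d$ with $\ell(Q)\le R$ there is $A_Q\in\mathcal E\cap\mathcal R(K,\infty)$ such that*
$$(|A-A_Q|)_Q\le\varepsilon .$$
*Then $A\in\mathcal R(K',R)$. If $A^*$ also satisfies the hypothesis, then $A$ has property (F).*

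To state explicit consequences, put
$$\|s\|_{*,R}=\sup_{\ell(Q)\le R}(|s-(s)_Q|)_Q,\qquad [\operatorname{div}r]_R=\sup_{\ell(Q)\le R}\ \sup_\varphi|(r\cdot\nabla\varphi)_Q|.$$
Here $\varphi$ ranges over Lipschitz functions vanishing outside $Q$ with $|\nabla\varphi|\le1$. Clearly $[\operatorname{div}r]_R\le\|s\|_{*,R}$ whenever $\operatorname{div}s=\operatorname{div}r$. Thus $[\operatorname{div}r]_R$ is controlled by the $BMO^{-1}$ norm of $\operatorname{div}r$. Let $A^\flat$ be $A$ with $r_1,r_2$ replaced by their real parts.

**Theorem B.** *There are $\varepsilon>0$ and $C$, depending only on $d,\nu_1,\nu_2$, with the following property. Let $A\in\mathcal E$ and $0<R\le\infty$, and assume one of:*

* **(a)** $\|A\|_{*,R}\le\varepsilon$;
* **(b)** *$A-A^*$ has real entries and $\|A-A^*\|_{*,R}\le\varepsilon$;*
* **(c)** *$A^\flat\in\mathcal E$ and $[\operatorname{div}r_1]_R+[\operatorname{div}r_2]_R+\|\operatorname{Im}(r_1+r_2)\|_\infty\le\varepsilon$.*

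*Then $A,A^*\in\mathcal R(C,R)$, and $A$ has property (F). If $R=\infty$, both Poisson semigroups are uniformly bounded on $L^2$.*

Part (a) covers all complex elliptic matrices in VMO, and so improves [FJK] and the $L^2$ result of [MM2].

Part (b) contains hypothesis 1. It covers every real elliptic matrix whose antisymmetric part is in VMO, with no regularity of the symmetric part.

Part (c) removes the condition $\operatorname{Im}b=0$ from hypothesis 2 and replaces $L^{d,\infty}$ by a larger critical space. Indeed, if $\operatorname{div}r=h_1+h_2$, then
$$[\operatorname{div}r]_R\le C\|h_1\|_{L^{d,\infty}}+R\|h_2\|_\infty,$$
and similarly for measures when $d=1$.

For an example, take $d=1$ and $A=\begin{pmatrix}a&m\\-m&b\end{pmatrix}$, with $a,b$ arbitrary bounded accretive functions and $m=M\sin\log\log(e+1/|x|)$. For every $M>0$, this satisfies (c) when $R$ is small. Its $L^\infty$ distance from the Hermitian, triangular and Lipschitz matrices, and from those satisfying hypothesis 2, is at least $M$.

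*On the assumption $A^\flat\in\mathcal E$.* The proof in [MM, Theorem 4.8] also uses this property. It is automatic if $r_1,r_2$ are real, or if the Hermitian part of $A'$ is real, hence always when $d=1$. It is not automatic in general: take $A=\xi\xi^*+\kappa I$ with $\xi=(1,i,1)^\top$ and $\kappa$ small. We therefore state it as a hypothesis, and (c) makes no claim when it fails.

Smallness of $\varepsilon$ is necessary by [KKPT]. The conditions on imaginary parts in (b) and (c) cannot be dropped either.

**Proposition C.** *There is an elliptic $A$ with $d=1$, real step functions $A',b$, and $r_1=r_2\equiv i/2$, for which (F) fails.*

We do not treat the reverse (Neumann) Rellich estimate. By [Mo], it can fail within class (c).

### Method

We freeze coefficients using a partition of unity in the half-space whose gradient has small Carleson norm (Section 4). The construction is in the spirit of Varopoulos [V] and Garnett–Jones [GJ]. The freezing error is controlled by a quadratic estimate with a small constant (Section 3). We obtain it by combining Meyers' estimate with the $T(b)$ scheme of [AHLMT, AAM2]. These tools give an a priori estimate (Section 5). Agmon's device of adding a variable [Ag] transfers it to energy solutions (Section 6).

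## 2. Preliminaries

Unless stated otherwise, $\|\cdot\|$ is the $L^2(\mathbb R^d)$ norm and implicit constants depend only on $d,\nu_1,\nu_2$. Distances in $\mathbb R^d$ are measured in the $\ell^\infty$ norm.

For a dyadic cube $Q$, put $Q^\uparrow=Q\times(0,\ell(Q)]$ and $W(Q)=Q\times(\ell(Q)/2,\ell(Q)]$. Let $\mathcal D_t$ consist of the dyadic cubes with $\ell(Q)/2<t\le\ell(Q)$, and let $\mathbb E_t$ denote averaging over these cubes. Define
$$|||F|||^2=\int_0^\infty\|F_t\|^2\frac{dt}t,\qquad \mathcal NF(x)=\sup_{Q\ni x}\big(|F|^2\big)_{W(Q)}^{1/2},$$
$$\|a\|_{\mathcal C}=\sup_Q\frac1{|Q|}\sum_{S\subset Q}\ell(S)|S|\operatorname*{ess\,sup}_{W(S)}|a|,$$
where all cubes are dyadic.

Put $\mathsf d(Q,S)=1+\operatorname{dist}(Q,S)/\ell(Q)$. A family of operators $U_t$ has *off-diagonal decay of size $\alpha$* if
$$\|1_QU_t1_S\|\le C_m\alpha\,\mathsf d(Q,S)^{-m}\qquad\text{for all } m,\ t>0,\ Q,S\in\mathcal D_t.$$
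Such operators have norm $\lesssim\alpha$, and sizes multiply under composition. We use three standard inequalities:
$$\iint|a||F||G|\le\|a\|_{\mathcal C}\|\mathcal NF\|\|\mathcal NG\|,\qquad \|\mathcal NF\|\lesssim|||F|||,\qquad \|\mathcal N(U_tF_t)\|\lesssim\alpha\|\mathcal NF\|.\tag{2.1}$$
The first is Carleson's lemma. The second follows by replacing the supremum by a sum. For the third, $\mathcal N(U_tF_t)$ is dominated by $\alpha$ times the Hardy–Littlewood maximal function of $\mathcal NF$.

### The first order system

Write vectors as $h=(h_\perp,h_\parallel)\in\mathbb C\times\mathbb C^d$, and set
$$D=\begin{pmatrix}0&\operatorname{div}\\-\nabla_x&0\end{pmatrix},\qquad \hat A=\begin{pmatrix}b^{-1}&-b^{-1}r_2^\top\\ r_1b^{-1}&A'-r_1b^{-1}r_2^\top\end{pmatrix},\qquad \nabla_Au=\begin{pmatrix}b\partial_tu+r_2\cdot\nabla_xu\\ \nabla_xu\end{pmatrix}.$$
Let $\mathcal H=\overline{\operatorname{ran}D}=\{h\in L^2:\operatorname{curl}h_\parallel=0\}$, with orthogonal projection $\mathbb P$. We use the following facts from [AKM], [AAM1, Theorem 2.3 and Section 3], and [AAM2].

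**(D0)** The map $A\mapsto\hat A$ is an involution on elliptic matrices, with control of the ellipticity constants. One has $\widehat{A^*}=J\hat A^*J$, where $J=\operatorname{diag}(-1,I)$. If $\mathcal Au=0$, then $F=\nabla_Au$ satisfies
$$\partial_tF+D\hat AF=0,\qquad \hat AF=(\partial_tu,\ A'\nabla_xu+r_1\partial_tu).$$

**(D1)** For elliptic $B$, the operator $DB$ is bisectorial and has a bounded holomorphic functional calculus on $\mathcal H$. Hence $\mathcal H=\mathcal H_B^+\oplus\mathcal H_B^-$ splits into spectral subspaces, on which $|DB|=\pm DB$. If $\psi$ is holomorphic on a suitable bisector, with power decay at $0$ and $\infty$, then $|||\psi(tDB)h|||\lesssim\|h\|$ for $h\in L^2$. The same quadratic estimate holds for $BD=(DB^*)^*$.

**(D2)** The resolvents $(1\pm itDB)^{-1}$ have off-diagonal decay of size $1$.

**(D3)** $\|\mathcal N(e^{-t|DB|}h)\|\lesssim\|h\|$ for $h\in\mathcal H$.

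We also use the following consequence of (D1).

**(D4)** Suppose $F\in L^2(\mathbb R;\mathcal H)$ and $\partial_tF+DBF=z\,\delta_{t=0}$, where $z=z^++z^-$ with $z^\pm\in\mathcal H_B^\pm$. Then $F_{\pm t}=\pm e^{-t|DB|}z^\pm$ for $t>0$.

Indeed, both sides have Fourier transform $(i\tau+DB)^{-1}z$ for $\tau\ne0$. Their difference is therefore a polynomial in $t$. It vanishes because $F\in L^2$ and the semigroup tends strongly to zero.

**Lemma 2.1.** *There is $\theta\in(0,1)$ such that, for elliptic $B$, $h\in\mathcal H\cap D(DB)$, any cube $S$, and any matrix function $V$ with $\|V\|_\infty\lesssim1$,*
$$\|Vh\|_{L^2(S)}\lesssim(|V|)_S^\theta\big(\|h\|_{L^2(2S)}+\ell(S)\|DBh\|_{L^2(2S)}\big).$$

*Proof.* Scale so that $\ell(S)=1$. Write $B=\hat A$, $h_\parallel=\nabla\varphi$ and $w=(Bh)_\perp$. Then
$$\nabla w=-(DBh)_\parallel,\qquad \operatorname{div}A'\nabla\varphi=(DBh)_\perp-\operatorname{div}(r_1w),\qquad h_\perp=bw+r_2\cdot\nabla\varphi.$$
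Sobolev's inequality for $w$ and Meyers' estimate [Me] for $\varphi$ give
$$\|h\|_{L^p(S)}\lesssim\|h\|_{L^2(2S)}+\|DBh\|_{L^2(2S)}$$
for some $p\in(2,4)$. Apply Hölder's inequality with $\theta=\frac12-\frac1p$. ∎

The next lemma is of a known type; compare [AMM, Ro].

**Lemma 2.2.** *Let $A\in\mathcal E$ and $B=\hat A$.*

*(i) If $f\in H^1$ and $\Lambda_Af\in L^2$, then $g=(-\Lambda_Af,\nabla f)\in\mathcal H_B^+$ and $\nabla_AE_Af(t)=e^{-t|DB|}g$.*

*(ii) If $A\in\mathcal R(K,\infty)$, then $\sup_{s>0}\|E_{A^*}g(s)\|\lesssim K\|g\|$ for $g\in H^{1/2}$.*

*Proof.* For (i), apply (D4) to $1_{t>0}\nabla_AE_Af$.

For (ii), let $z\in L^2\cap\dot H^{-1/2}$, and let $w\in\dot H^1(\mathbb R^{d+1})$ solve $\mathcal Aw=z\,\delta_{t=s}$. By (D4), $\nabla_Aw(t)$ is $L^2$-continuous for $t<s$, with norm $\lesssim\|z\|$. Put $v=E_{A^*}g$. Computing $\iint_{t>0}A\nabla w\cdot\overline{\nabla v}$ in two ways gives
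$$\langle z,v(s)\rangle=\langle(\nabla_Aw(0))_\perp,g\rangle+\langle\Lambda_Aw(0),g\rangle .$$
The Rellich estimate extends by density to $\dot H^{1/2}\cap\dot H^1$, which contains $w(0)$. So the right side is $\lesssim K\|z\|\|g\|$ in modulus. Such $z$ are dense in $L^2$. ∎

## 3. A quadratic estimate with a small constant

**Proposition 3.1.** *Let $B_1,B_2$ be elliptic, $\|V\|_\infty\lesssim1$, and $0<\eta<1$. Put*
$$\Omega=\{(x,t):(|V|)_S\le\eta\text{ for every cube }S\ni x\text{ with }\ell(S)\ge t\},$$
$$\Pi_t=(1+(tDB_1)^2)^{-1},\qquad\Theta_t=tDB_1\Pi_t.$$
*For $g\in\mathcal H$ and $g_t=e^{-t|DB_2|}g$,*
$$|||1_\Omega V\,t\partial_tg_t|||+|||1_\Omega\Theta_t^*(Vg_t)|||\lesssim\eta^\theta\|g\|.$$

*Proof.* Put $\alpha=\eta^\theta$. Call a dyadic cube $Q$ *good* if $Q^\uparrow$ meets $\Omega$. If $Q$ is good and $S$ is dyadic of the same size, then $(|V|)_S\lesssim\eta\,\mathsf d(Q,S)^d$. For $h\in\mathcal H\cap D(DB_i)$, Lemma 2.1 therefore gives
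$$\big\||V|\,h\big\|_{L^2(S)}\lesssim\alpha\,\mathsf d(Q,S)^d\big(\|h\|_{L^2(2S)}+\ell(S)\|DB_ih\|_{L^2(2S)}\big).\tag{3.1}$$
Taking $S=Q\in\mathcal D_t$ and $h=t\partial_tg_t$, and using (D1), bounds the first term.

*Step 1: reduction.* Let $Y_t=1_\Omega\Theta_t^*V$. For $z$ supported in a good $Q\in\mathcal D_t$, apply (3.1) to $h=\Theta_tz$. Since $tDB_1h=z-\Pi_tz$, (D2) and duality show that $Y_t$ has off-diagonal decay of size $\alpha$.

Put $R_t=(1+itDB_2)^{-1}$ and $U_t=Y_tR_t$. By (D1), $|||g_t-R_tg|||\lesssim\|g\|$. It thus suffices to prove $|||U_tg|||\lesssim\alpha\|g\|$. The family $U_t$ has off-diagonal decay of size $\alpha$. Also $\|U_tDz\|\lesssim\alpha t^{-1}\|z\|$, because $B_2$ is invertible.

*Step 2: principal part.* Define the matrix $\gamma_t(x)$ by $\gamma_tw=U_tw$ for constant vectors $w$. Off-diagonal decay and Poincaré's inequality give
$$\|\gamma_t\mathbb E_t\|\lesssim\alpha,\qquad\|(U_t-\gamma_t\mathbb E_t)z\|\lesssim\alpha t\|\nabla z\|,$$
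as in [AAM2, Section 3.2]. Decompose
$$U_t-\gamma_t\mathbb E_t=U_t(1-e^{t^2\Delta})+(U_t-\gamma_t\mathbb E_t)e^{t^2\Delta}+\gamma_t\mathbb E_t(e^{t^2\Delta}-\mathbb E_t).$$
On $\mathcal H$ we have $D^2=-\Delta$. Applied to $g\in\mathcal H$, the three terms therefore have norms at most $C\alpha$ times
$$\|(t|\nabla|)^{-1}(1-e^{t^2\Delta})g\|,\qquad\|t\nabla e^{t^2\Delta}g\|,\qquad\|(e^{t^2\Delta}-\mathbb E_t)g\|.$$
Each of these satisfies a classical square function estimate. Hence
$$|||U_tg-\gamma_t\mathbb E_tg|||\lesssim\alpha\|g\|\qquad(g\in\mathcal H).\tag{3.2}$$
By Carleson's embedding theorem, it remains to show that
$$\iint_{Q^\uparrow}|\gamma_t|^2\frac{dx\,dt}t\lesssim\alpha^2|Q|\quad\text{for every dyadic }Q.\tag{3.3}$$

*Step 3: test functions.* Fix $Q$, put $\ell=\ell(Q)$, and fix a unit vector $w\in\mathbb C^{1+d}$. Write $w=DL$ with $L$ affine and zero at the centre of $Q$. Cutting off $L$ gives $w_Q\in\mathcal H$, supported in $3Q$, with $|w_Q|\lesssim1$ and $w_Q=w$ on $Q$.

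For $0<\sigma<1$ put $p=R_{\sigma\ell}w_Q\in\mathcal H$. Then $\|p\|^2\le C_0|Q|$ with $C_0\geq1$, and $p-w_Q=-i\sigma\ell DB_2p$. Integrate this identity against a cutoff supported in $Q$ and equal to $1$ on $(1-s)Q$. This gives $|(p)_Q-w|\lesssim\sigma/s+\sqrt s$. Fix $s$ and then $\sigma$ so that $\operatorname{Re}\langle(p)_Q,w\rangle\ge\frac12$.

We claim that
$$\iint_{Q^\uparrow}|\gamma_t\mathbb E_tp|^2\frac{dx\,dt}t\lesssim\alpha^2|Q|.\tag{3.4}$$
By (3.2), we may replace $\gamma_t\mathbb E_tp$ by $U_tp=Y_tp+Y_t(R_t-1)p$. This vanishes on $Q^\uparrow$ unless $Q$ is good, so assume $Q$ is good.

By (D2), both $p$ and $\ell DB_2p$ have norm at most $C_m\mathsf d(Q,S)^{-m}|Q|^{1/2}$ on $2S$. Thus (3.1) gives $\|Vp\|\lesssim\alpha|Q|^{1/2}$. By (D1),
$$|||Y_tp|||\le|||\Theta_t^*Vp|||\lesssim\alpha|Q|^{1/2}.$$
Also $\|Y_t(R_t-1)p\|\lesssim\alpha t\|DB_2p\|\lesssim\alpha(t/\ell)|Q|^{1/2}$. These bounds prove (3.4).

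*Step 4: stopping time.* Let $Q_i$ be the maximal dyadic subcubes of $Q$ for which
$$\operatorname{Re}\langle(p)_{Q_i},w\rangle<\tfrac14\qquad\text{or}\qquad(|p|^2)_{Q_i}>32C_0^2.$$
If $X$ is the union of those satisfying the first condition, then
$$\tfrac12|Q|\le\tfrac14|Q|+(C_0|Q|\,|Q\setminus X|)^{1/2}.$$
Hence $|Q\setminus X|\ge|Q|/(16C_0)$. The remaining cubes have total measure at most $|Q|/(32C_0)$. Therefore
$$\sum_i|Q_i|\le\Big(1-\frac1{32C_0}\Big)|Q|.$$
On $Q^\uparrow\setminus\bigcup Q_i^\uparrow$ we have $\operatorname{Re}\langle\mathbb E_tp,w\rangle\ge\frac14$ and $|\mathbb E_tp|\le6C_0$.

Write one row of $\gamma_t(x)$ as $\langle\cdot,\gamma\rangle$. Let $\Gamma_w$ be the set of $(x,t)$ where $\gamma\neq0$ and $\big|\gamma/|\gamma|-w\big|\le1/(48C_0)$. On $\Gamma_w\cap(Q^\uparrow\setminus\bigcup Q_i^\uparrow)$ we have $|\gamma|\le8|\gamma_t\mathbb E_tp|$. By (3.4), this set contributes $\lesssim\alpha^2|Q|$ to $\iint|\gamma|^2\,dx\,dt/t$.

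Repeating the construction in each $Q_i$ and summing a geometric series gives the same bound on $\Gamma_w\cap Q^\uparrow$. Finitely many sets $\Gamma_w$ cover $\{\gamma\ne0\}$, so (3.3) follows. ∎

## 4. A slowly varying partition of unity

In this section, implicit constants depend only on $d$.

**Lemma 4.1.** *For each $\eta\in(0,1)$ there are $\varepsilon_0>0$ and $R_0\ge1$ with the following property. Suppose that for every cube $Q$ with $\ell(Q)\le R_0$ we are given $e_Q\ge0$, vanishing outside $Q$, with $(e_Q)_Q\le\varepsilon_0$. Then there are countably many cubes $Q_k$, with $\ell(Q_k)\le R_0$, and real functions $\chi_k$ on $\mathbb R^d\times(0,1]$ such that:*

*(i) $\sum_k\chi_k^2=1$, and each $\chi_k$ is Lipschitz on $\{t\ge t_0\}$ for every $t_0>0$. The limits $\chi_k^0(x)=\lim_{t\to0}\chi_k(x,t)$ exist a.e., and $\sum_k(\chi_k^0)^2=1$ a.e.*

*(ii) The function $|\nabla\chi|=(\sum_k|\nabla_{x,t}\chi_k|^2)^{1/2}$, extended by zero for $t>1$, satisfies $\|\,|\nabla\chi|\,\|_{\mathcal C}\le\eta$.*

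*(iii) If $\chi_k(x,t)\ne0$, then $x\in Q_k$, and $(e_{Q_k})_S\le\eta$ for every cube $S\ni x$ with $\ell(S)\ge t$.*

*Proof.* We choose $\lambda=\lambda(d)$ large, then an integer $N\ge2$ large, and finally $\varepsilon_0$ small. Put $R_0=2^N$.

*Step 1: nested open sets.* Start with $O_0=\mathbb R^d$, $\delta_0\equiv2^N$ and $\Phi_{-1}=0$. Suppose that $O_j$ and the 1-Lipschitz function $\delta_j\le2^N$ have been defined.

Take a Whitney covering $\mathcal W_j$ of $O_j$ by cubes $Q\subset O_j$ with bounded overlap, such that $c\delta_j\le\ell(Q)\le\delta_j$ on $Q$. Take $\phi_Q\in C_c^\infty(Q)$ with $\sum_{Q\in\mathcal W_j}\phi_Q^2=1_{O_j}$ and $|\nabla\phi_Q|\lesssim1/\ell(Q)$. Define
$$\Phi_j=\lambda^{-1}\Big(\Phi_{j-1}+\varepsilon_0^{-1}\sum_{Q\in\mathcal W_j}e_Q\Big).$$
Let $O_{j+1}$ be the union of all open cubes $S$ with $(\Phi_j)_S>1$, and put $\delta_{j+1}=\operatorname{dist}(\cdot,O_{j+1}^c)$.

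Call a cube $S$ *$j$-large* if $\ell(S)\ge\inf_S\delta_j$. For such a cube, $\delta_j\le2\ell(S)$ on $S$. So every $Q\in\mathcal W_j$ meeting $S$ lies in $5S$, and $(\sum e_Q)_S\lesssim\varepsilon_0$. If $j\ge1$, the open cube $4S$ meets $O_j^c$, so $(\Phi_{j-1})_S\le4^d$. Thus
$$(\Phi_j)_S\le C/\lambda\quad\text{for every $j$-large }S.$$

When $\lambda>C$, a cube $S'$ with $(\Phi_j)_{S'}>1$ is not $j$-large. In particular $O_{j+1}\subset O_j$. If such an $S'$ meets a $j$-large cube $S$, then $S'\subset5S$. The weak type $(1,1)$ maximal inequality for $1_{5S}\Phi_j$ now gives, for $\lambda$ large,
$$|S\cap O_{j+1}|\le\tfrac12|S|\quad\text{for every $j$-large }S.\tag{4.1}$$
Applying this to the cube with centre $x$ and side $\delta_j(x)$ gives
$$\delta_{j+1}\le\delta_j/2.\tag{4.2}$$
So the induction continues.

Let $S$ be dyadic and $j$-large, and let $i\ge j$. Each maximal dyadic subcube of $S$ contained in $O_i$ is $i$-large, since it either equals $S$ or has a parent meeting $O_i^c$. By (4.1), $|S\cap O_{i+1}|\le\frac12|S\cap O_i|$. Hence
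$$\sum_{i\ge j}|S\cap O_i|\le2|S|.\tag{4.3}$$
In particular $\bigcap_jO_j$ is null.

*Step 2: definition of $\chi$.* Take a nondecreasing Lipschitz function $\zeta$ with $\zeta=0$ on $[0,4]$ and $\zeta=1$ on $[5,\infty)$. Put
$$n(x,t)=\sum_{j\ge1}\zeta(\delta_j(x)/t).$$
Choose a real $\psi\in C_c^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\psi(\cdot-m)^2=1$. For $m\ge0$, put $j(m)=\max\{0,(m-2)N\}$. For $k=(m,Q)$ with $Q\in\mathcal W_{j(m)}$, set
$$Q_k=Q,\qquad\chi_k(x,t)=\psi\big(n(x,t)/N-m\big)\phi_Q(x).$$
If $\psi(n/N-m)\ne0$ at $(x,t)$, then $(m-1)N<n<(m+1)N$. By (4.2), this implies
$$\delta_{(m+1)N}(x)<5t,\qquad\delta_{j(m)}(x)\ge2^Nt.\tag{4.4}$$
For $m\le2$, the second inequality is just $t\le1$.

In particular $x\in O_{j(m)}$, so $\sum\chi_k^2=1$. For $x\notin\bigcap O_j$, the function $n(x,t)$ is constant for small $t$. This proves (i).

*Step 3: proof of (iii).* Suppose $\chi_k(x,t)\ne0$, and put $i=(m+1)N$. If $S\ni x$ and $\ell(S)\ge t$, then the open cube $11S$ meets $O_i^c$ by (4.4). Hence $(\Phi_{i-1})_S\le11^d$. Since $\Phi_{i-1}\ge\lambda^{-3N}\varepsilon_0^{-1}e_{Q_k}$, it suffices to take $\varepsilon_0=11^{-d}\lambda^{-3N}\eta$.

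*Step 4: proof of (ii).* By (4.4),
$$|\nabla\chi|\lesssim N^{-1}|\nabla n|+a,\qquad a(x,t)=\sum_{j\ge0}\delta_j(x)^{-1}1_{\{\delta_j(x)\ge2^Nt\}}.$$
Fix a dyadic cube $S$, and let $j_0$ be the least $j$ for which $S$ is $j$-large.

Let $\mathcal F_j$ consist of the dyadic cubes $S'$ on which $\ell(S')\le\delta_j\le6\ell(S')$. These cubes lie in $O_j$ and have overlap at most $3$. Moreover,
$$\ell(S')\operatorname*{ess\,sup}_{W(S')}|\nabla n|\lesssim\#\{j:S'\in\mathcal F_j\}.$$
If $S$ contains a member of $\mathcal F_j$, then $S$ is $(j+3)$-large by (4.2), so $j\ge j_0-3$. Hence (4.3) gives $\|\nabla n\|_{\mathcal C}\lesssim1$.

Next, suppose that the $j$-th term of $a$ is nonzero somewhere on $W(S')$. Then $\delta_j\ge2^{N-2}\ell(S')$ on $S'$, and $\delta_j$ varies there by a factor at most $2$. Summing a geometric series in $\ell(S')$ gives
$$\sum_{S'\subset S}\ell(S')|S'|\sup_{W(S')}a\lesssim\sum_j\int_{S\cap O_j}\min\{2^{-N},\ell(S)/\delta_j\}\,dx.$$
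By (4.3), the terms with $j\ge j_0$ contribute at most $2^{1-N}|S|$. For $j<j_0$ we have $\delta_j\ge2^{j_0-1-j}\ell(S)$ on $S$, so these terms contribute $\lesssim N2^{-N}|S|$.

Thus $\|\,|\nabla\chi|\,\|_{\mathcal C}\lesssim1/N$, and (ii) holds for large $N$. ∎

## 5. The a priori estimate

**Proposition 5.1.** *There are $\varepsilon,R_0,C_1$, depending only on $d,\nu_1,\nu_2,K$, with the following property. If $A$ satisfies the hypothesis of Theorem A with this $\varepsilon$ and $R=R_0$, and $B=\hat A$, then*
$$\|h\|\le C_1\Big(\|(B^*h)_\perp\|+\|e^{-\frac12|DB^*|}h\|\Big)\qquad(h\in\mathcal H^-_{B^*}).$$

*Proof.* Let $\eta\in(0,1)$, to be fixed at the end. Since $|\hat A-\hat A_Q|\lesssim|A-A_Q|$, Lemma 4.1 applies to $e_Q=1_Q|\hat A-\hat A_Q|$ when $\varepsilon$ is small enough. Put
$$B_k=\hat A_{Q_k},\qquad V_k=1_{Q_k}(B-B_k),\qquad T=DB^*,$$
$$h_t=e^{-t|T|}h,\qquad v_t=B^*h_t,\qquad v=v_0,\qquad H_t=tTh_t.$$
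Then $\partial_th_t=Th_t=Dv_t=H_t/t$. Write $X=\eta^\theta\|h\|+\|h_{1/2}\|$.

*Step 1: testing against solutions of the frozen equations.* For any finitely supported sequence $g^k\in\mathcal H^+_{B_k}$ with $\sum\|g^k\|^2\le1$, we claim that
$$\sum_k|\langle\chi_k^0v,g^k\rangle|\lesssim X.\tag{5.1}$$
Put $g_t^k=e^{-t|DB_k|}g^k$ and
$$I_k(t)=\langle\chi_kv_t,g_t^k\rangle-\langle\chi_kH_t,V_kg_t^k\rangle .$$
Since $H_t\to0$ in $L^2$ as $t\to0$, we have $I_k(0+)=\langle\chi_k^0v,g^k\rangle$. Also
$$\sum_k|I_k(1)|\lesssim\|h_1\|+\|H_1\|\lesssim\|h_{1/2}\|.$$

The commutator $[D,\chi_k]$ is multiplication by a matrix of size $\lesssim|\nabla\chi_k|$. We have $\partial_tv_t=B^*Dv_t$, $\partial_tg_t^k=-DB_kg_t^k$ and $\chi_k(B-B_k)=\chi_kV_k$. Therefore
$$\frac d{dt}\langle\chi_kv_t,g_t^k\rangle=\langle(\partial_t\chi_k)v_t,g_t^k\rangle-\langle[D,\chi_k]v_t,B_kg_t^k\rangle+\frac1t\langle\chi_kH_t,V_kg_t^k\rangle.$$
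As $\partial_tH_t=H_t/t+TH_t$, the last term cancels in $I_k'$. We obtain
$$I_k'=-\langle\chi_kH_t,V_k\partial_tg_t^k\rangle-\frac1t\langle Z,V_kg_t^k\rangle+O\Big(\int|\nabla\chi_k|(|h_t|+|H_t|)|g_t^k|\,dx\Big),$$
where $Z=\chi_k\,tTH_t\in D(T)$.

Let $\Pi_t,\Theta_t$ be as in Proposition 3.1 with $B_1=B^*$. Start from $Z=\Pi_tZ+\Theta_t(tTZ)$ and commute $\chi_k$ with $T$ in each term. This gives
$$Z=\Theta_t(\chi_kG_t)-\Pi_t\big(t[D,\chi_k]B^*H_t\big)+\Theta_t\big(t[D,\chi_k]B^*\,tTH_t\big),$$
where $G_t=H_t+(tT)^2H_t$. Consequently,
$$|I_k'|\lesssim\frac1t|\langle\chi_kH_t,V_k\,t\partial_tg_t^k\rangle|+\frac1t|\langle\chi_kG_t,\Theta_t^*V_kg_t^k\rangle|+\int|\nabla\chi_k|\,M\,M_k\,dx,\tag{5.2}$$
with
$$M=|h_t|+|H_t|+|tTH_t|,\qquad M_k=|g_t^k|+|\Pi_t^*V_kg_t^k|+|\Theta_t^*V_kg_t^k|.$$

Integrate (5.2) over $(0,1)$ and sum in $k$. By Lemma 4.1(iii), $\chi_k$ vanishes outside the set $\Omega$ associated with $V_k$. Proposition 3.1 bounds the contribution of the first two terms by
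$$C\eta^\theta\sum_k\big(|||\chi_kH|||+|||\chi_kG|||\big)\|g^k\|\lesssim\eta^\theta\big(|||H|||+|||G|||\big)\lesssim\eta^\theta\|h\|.$$
By (2.1) and (D1)–(D3), $\|\mathcal NM\|\lesssim\|h\|$ and $\|\mathcal NM_k\|\lesssim\|g^k\|$. The last term therefore contributes at most
$$\iint|\nabla\chi|\,M\Big(\sum_kM_k^2\Big)^{1/2}\le\eta\|\mathcal NM\|\Big(\sum_k\|\mathcal NM_k\|^2\Big)^{1/2}\lesssim\eta\|h\|.$$
This proves (5.1).

*Step 2: use of the frozen Rellich estimates.* Let $\varphi_k\in H^1$. By Lemma 2.2(i), $g^k=(-\Lambda_{A_{Q_k}}\varphi_k,\nabla\varphi_k)$ lies in $\mathcal H^+_{B_k}$, and $\|g^k\|\le2K\|\nabla\varphi_k\|$. Moreover,
$$|\langle\chi_k^0v_\parallel,\nabla\varphi_k\rangle|\le|\langle\chi_k^0v,g^k\rangle|+K\|\chi_k^0v_\perp\|\|\nabla\varphi_k\|.$$
Such gradients are dense among curl-free $L^2$ fields. So (5.1) and duality give
$$\Big(\sum_k\|\mathbb P(\chi_k^0v)\|^2\Big)^{1/2}\lesssim K(\|v_\perp\|+X).\tag{5.3}$$

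*Step 3: the curl constraint.* We claim that
$$\Big(\sum_k\|(1-\mathbb P)(\chi_k^0h)\|^2\Big)^{1/2}\lesssim X.\tag{5.4}$$
Let $w\in\ker D$, so that $w_\perp=0$ and $\operatorname{div}w_\parallel=0$. Write $w$ also for its Poisson extension $e^{-t|\nabla|}w$. Put $\omega_{ij}=|\nabla|^{-1}(\partial_iw_j-\partial_jw_i)$ for $1\le i,j\le d$. Then
$$\partial_tw_j=\sum_i\partial_i\omega_{ij},\qquad\|\mathcal Nw\|+\|\mathcal N\omega\|\lesssim\|w(0)\|.$$
The field $\big(\sum_i\partial_i(\chi_k\omega_{ij})\big)_j$ is divergence-free, hence orthogonal to $h_t$. Also $D(\chi_kv_t)$ is orthogonal to $w(t)$. It follows that
$$\Big|\frac d{dt}\langle\chi_kh_t,w(t)\rangle\Big|\lesssim\int|\nabla\chi_k||h_t|(|w|+|\omega|)\,dx.$$
Apply this to a finitely supported sequence $w^k\in\ker D$ with $\sum\|w^k\|^2\le1$. Integrating and summing as in Step 1 gives
$$\sum_k|\langle\chi_k^0h,w^k\rangle|\lesssim\|h_1\|+\eta\|h\|.$$
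This proves (5.4).

*Step 4: conclusion.* By accretivity, (5.3) and (5.4),
$$\|h\|^2\lesssim|\langle v,h\rangle|=\Big|\sum_k\langle\mathbb P\chi_k^0v,\chi_k^0h\rangle+\sum_k\langle\chi_k^0v,(1-\mathbb P)\chi_k^0h\rangle\Big|\lesssim K(\|v_\perp\|+X)\|h\|.$$
Choose $\eta$ so that $K\eta^\theta$ is small, and absorb that term. ∎

## 6. The Rellich estimate in Theorem A

Here implicit constants may also depend on $K$. Let $\tilde A$ be the coefficient matrix of $\mathcal A-\partial_y^2$, where $y\in\mathbb R$ is an additional tangential variable.

**Lemma 6.1.** *If $A\in\mathcal E\cap\mathcal R(K,\infty)$, then $\tilde A\in\mathcal R(CK,\infty)$ with $C=C(d,\nu_1,\nu_2)$.*

*Proof.* Take the Fourier transform in $y$ and use the dilation invariance of the hypothesis. It then suffices to prove $\|\Lambda^1f\|\le CK\|f\|_{H^1}$, where $\Lambda^1$ is the Dirichlet–Neumann map of $\mathcal A+1$.

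Let $u\in H^1(\mathbb R^{d+1}_+)$ solve $(\mathcal A+1)u=0$ with trace $f$. Put $e(s)=\int_s^\infty(\|\nabla u\|^2+\|u\|^2)\,dt$. Testing with $u$ on $\{t>s\}$ gives, for a.e. $s$,
$$e(s)\le C\|\nabla u(s)\|\|u(s)\|\le-Ce'(s).\tag{6.1}$$
Thus $e$ decays exponentially, and $\int_0^\infty\|u(t)\|\,dt\le C\|f\|_{H^{1/2}}$.

For $g\in H^{1/2}$, testing with $E_{A^*}g$ gives
$$\langle\Lambda^1f,g\rangle=\langle\Lambda_Af,g\rangle+\int_0^\infty\langle u(t),E_{A^*}g(t)\rangle\,dt.$$
Now apply Lemma 2.2(ii). ∎

Take $\varepsilon$ and $R_0$ from Proposition 5.1 in dimension $d+1$, with Rellich constant $CK$. It suffices to prove the estimate in Theorem A for $R=R_0$. Dilation then gives all finite $R$, and $R=\infty$ follows in the limit.

By Lemma 6.1, the matrices $\tilde A_Q$ are admissible comparison matrices for $\tilde A$ on the cubes $Q\times I$. So Proposition 5.1 applies with $B=\widehat{\tilde A}$.

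Let $\mu\ge1$, to be chosen. Fix $\phi\in\mathcal S(\mathbb R)$ with $\|\phi\|_2=1$ and Fourier support in $[\mu,2\mu]$. For $g\in H^{1/2}(\mathbb R^d)$, let $w=E_{\tilde A^*}(g\otimes\phi)$.

The coefficients do not depend on $y$, so $w$ has $y$-spectrum in $[\mu,2\mu]$. In particular $\|w(t)\|\le\|\nabla w(t)\|$. The argument of (6.1) shows that the energy of $w$ decays exponentially. We may therefore define
$$h_t=-\int_t^\infty J\nabla_{\tilde A^*}w(s)\,ds\in\mathcal H.$$
By (D0) and $JD=-DJ$, we have $\partial_th_t=DB^*h_t$. Applying (D4) to $1_{t<0}h_{-t}$ shows that $h_0\in\mathcal H^-_{B^*}$ and $h_t=e^{-t|DB^*|}h_0$. Again by (D0),
$$(B^*h_t)_\perp=-w(t),\qquad(B^*h_0)_\parallel=-\int_0^\infty(\tilde A^*\nabla w)_\parallel\,dt.\tag{6.2}$$

Accretivity and the restriction on the spectrum give
$$\|h_t\|\lesssim\|\mathbb PB^*h_t\|\le\mu^{-1}\|DB^*h_t\|\lesssim(\mu t)^{-1}\|h_{t/2}\|.$$
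Fix $\mu$ so large that $C_1\|h_{1/2}\|\le\frac12\|h_0\|$. Proposition 5.1 then gives $\|h_0\|\lesssim\|g\|$. Using the last display twice, we obtain
$$\|w(t)\|\lesssim\|h_t\|\lesssim(1+t)^{-2}\|g\|.\tag{6.3}$$

Now let $f\in H^1(\mathbb R^d)$ and $u=E_Af$. Then $\|u(t)\|\lesssim(1+t)^{1/2}\|f\|_{H^1}$. The function $\int w\bar\phi\,dy$ is an $H^1$ extension of $g$, so
$$\langle\Lambda_Af,g\rangle=\iiint\nabla(u\phi)\cdot\overline{\tilde A^*\nabla w}+\iiint u\,\phi''\,\bar w .$$
The function $(u-f)\phi$ has zero trace, and the energy of $w$ decays exponentially. The equation for $w$ therefore allows us to replace $u$ by $f$ in the first integral. By (6.2),
$$\langle\Lambda_Af,g\rangle=-\big\langle\nabla_{x,y}(f\otimes\phi),(B^*h_0)_\parallel\big\rangle+\iiint u\,\phi''\,\bar w.$$
By (6.3), both terms are $\lesssim\|f\|_{H^1}\|g\|$ in modulus. Thus $A\in\mathcal R(K',R_0)$. ∎

## 7. Factorization and the proof of Theorem B

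### From Rellich estimates to (F)

We use two results of [MM], valid for all elliptic $A$.

* If $\Lambda_{A^*}:H^1\to L^2$ is bounded, then $e^{-tP_A}$ extends to a strongly continuous analytic semigroup on $L^2$, and $D_{L^2}(P_A)\hookrightarrow H^1$ [MM, Propositions 2.9, 2.13, 3.3].
* If both semigroups extend and both generators have domain $H^1$ with equivalent norms, then the remaining assertions of (F) hold [MM, Lemma 3.7].

Suppose $A,A^*\in\mathcal R(K',R)$. The first result applies to both matrices. For $f\in H^1$, Lemma 2.2(i) shows that $\partial_tE_Af\in C([0,\infty);L^2)$. Hence $f\in D_{L^2}(P_A)$, and likewise for $A^*$. The norms are equivalent by the open mapping theorem. Thus (F) holds, which completes the proof of Theorem A.

When $R=\infty$, Lemma 2.2(ii) also shows that both semigroups are uniformly bounded.

### Comparison matrices

The following elliptic matrices belong to $\mathcal R(K,\infty)$ with $K=K(d,\nu_1,\nu_2)$:

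* Hermitian matrices [MM, Theorem 4.2];
* matrices with $r_1=0$ [AMM];
* constant matrices, because $\Lambda_A$ is then a Fourier multiplier bounded from $\dot H^{1/2}$ to $\dot H^{-1/2}$.

We also use a known invariance; compare [AMM, Remark 6.7]. Suppose $A_1,A_2$ are elliptic and
$$A_1-A_2=\begin{pmatrix}S'&q\\-q^\top&0\end{pmatrix},$$
where $S'=-S'^\top$ is constant and $q$ is bounded and divergence-free. For $u,\varphi\in C_c^\infty(\overline{\mathbb R^{d+1}_+})$, integration by parts gives
$$\iint(A_1-A_2)\nabla u\cdot\overline{\nabla\varphi}=\int_{t=0}(q\cdot\nabla_xu)\bar\varphi .$$
Hence the two equations have the same solutions, and
$$\Lambda_{A_1}f=\Lambda_{A_2}f+q\cdot\nabla f\qquad(f\in H^1).\tag{7.1}$$

**Lemma 7.1.** *Let $\|r\|_\infty\le\nu_2$, $[\operatorname{div}r]_R\le\delta$ and $\ell(Q)\le R$. There is a divergence-free field $q$ on $\mathbb R^d$ with $\|q\|_\infty\le C\nu_2$ and $(|r-q|)_Q\le C\delta$, where $C=C(d)$.*

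*Proof.* Take $Q$ open and $\varphi\in C_c^\infty(Q)$. Write $\nabla\varphi=F_1+F_\infty$ with both terms supported in $Q$, and let $\lambda>\|F_\infty\|_\infty$. We use Lipschitz truncation.

Let $G$ be the set where the maximal function of $\nabla\varphi$ is at most $2\lambda$. Then $\lambda|G^c|\le C\|F_1\|_1$. By the pointwise Poincaré inequality, $\varphi$ is $C\lambda$-Lipschitz on $G$, and $|\varphi|\le C\lambda\operatorname{dist}(\cdot,Q^c)$ there. So $\varphi|_{G\cup Q^c}$ has a $C\lambda$-Lipschitz extension $\varphi_\lambda$. It satisfies $\|\nabla(\varphi-\varphi_\lambda)\|_1\le C\|F_1\|_1$.

Splitting $\varphi=(\varphi-\varphi_\lambda)+\varphi_\lambda$, we find
$$\Big|\int r\cdot\nabla\varphi\Big|\le C\inf_{\nabla\varphi=F_1+F_\infty}\big(\nu_2\|F_1\|_1+\delta|Q|\|F_\infty\|_\infty\big).$$
The infimum defines a seminorm on $L^1(Q;\mathbb C^d)$. By the Hahn–Banach theorem, there is $e$ with $\operatorname{div}e=\operatorname{div}r$ in $Q$, $\|e\|_\infty\le C\nu_2$ and $\|e\|_1\le C\delta|Q|$. Put $q=r-e$ on $Q$.

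Extend $q$ by successive reflections across faces, taking the normal component even and the tangential components odd. Each reflection preserves the condition $\operatorname{div}q=0$. Indeed, testing the extension with $\varphi$ amounts to testing $q$ with $\varphi$ minus its reflection, and this difference vanishes on the face. ∎

### Proof of Theorem B

Each of (a)–(c) is invariant under $A\mapsto A^*$. It therefore suffices to verify the hypothesis of Theorem A for $A$, with $\nu_2$ replaced by $C\nu_2$.

In case (a), take $A_Q=(A)_Q$.

In case (b), take $A_Q=\frac12(A+A^*)+\frac12(A-A^*)_Q$. The second term is constant, real and antisymmetric. So (7.1) and the Hermitian case give $A_Q\in\mathcal R(C,\infty)$.

In case (c), let $q$ be given by Lemma 7.1 for $r=r_1$. Put $m=|q-r_1|+|\operatorname{Im}(r_1+r_2)|$ and
$$A_Q=\begin{pmatrix}A'&q\\(\operatorname{Re}r_2-i\operatorname{Im}q)^\top&b\end{pmatrix}+mI.$$
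The off-block changes in $A$ and in $A^\flat$ have norm at most $m$. Hence both $A_Q$ and $A_Q^\flat$ are elliptic with constants $\nu_1,C\nu_2$, and $(|A-A_Q|)_Q\le C\varepsilon$.

Subtracting $\begin{pmatrix}0&q\\-q^\top&0\end{pmatrix}$ from $A_Q$ produces a matrix with off-block vectors $0$ and $\operatorname{Re}(q+r_2)$. This matrix has the same Hermitian part as $A_Q^\flat$, so it is elliptic. The triangular case and (7.1) give $A_Q\in\mathcal R(C,\infty)$. ∎

## 8. Proof of Proposition C

For small $\kappa>0$, put $k_-=\kappa$ and $k_+=e^{4\pi}\kappa$. Let $k(x)=k_\pm$ for $\pm x>0$, and
$$A=\begin{pmatrix}a&i/2\\ i/2&b\end{pmatrix},\qquad a=\frac k{1-k},\qquad b=\frac1{1-k}.$$
The Hermitian part is $\operatorname{diag}(a,b)$, so $A$ is elliptic. In each quadrant $\{\pm x>0,\ t>0\}$, the function
$$u=c_\pm\big[(|x|\pm ik_\pm t)^\lambda-(|x|\mp it)^\lambda\big]$$
solves $au_{xx}+iu_{xt}+bu_{tt}=0$ and vanishes at $t=0$.

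Put $z_\pm=k_\pm^\lambda e^{\pm i\pi\lambda}$. At $x=0\pm$,
$$\frac{au_x}u=\frac{i\lambda}t\,\Gamma_\pm(\lambda),\qquad\Gamma_\pm=\frac{z_\pm+k_\pm}{(1-k_\pm)(1-z_\pm)}.$$
As $\kappa\to0$, locally uniformly in $0<\operatorname{Re}\lambda<1$,
$$\kappa^{-\lambda}(\Gamma_+-\Gamma_-)\to e^{(4+i)\pi\lambda}-e^{-i\pi\lambda}.$$
The limit vanishes at $\lambda=(1+2i)/5$. By Hurwitz's theorem, for small $\kappa$ there is $\lambda$ with $0<\operatorname{Re}\lambda<\frac12$, $z_\pm\ne1$ and $\Gamma_+=\Gamma_-$.

Choose $c_\pm\ne0$ so that $u$ is continuous across $x=0$. Then the flux $au_x+\frac i2u_t$ is continuous too. So $u\in H^1_{\rm loc}(\overline{\mathbb R^2_+})$ is a weak solution with zero trace. However, $|\partial_tu(x,0)|\approx|x|^{\operatorname{Re}\lambda-1}$ is not in $L^2(0,\frac12)$.

Suppose (F) holds. Let $g\in C_c^\infty(0,\frac12)$ and $v=E_{A^*}g$. Analyticity and $D(P_{A^*})=H^1$ give
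$$\|v(t)\|+t\|\nabla v(t)\|\le C\|g\|\qquad(0<t\le1).$$
Let $\phi\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,\frac12)$. Then
$$\iint A\nabla(\phi u)\cdot\overline{\nabla v}=0,\qquad\iint A\nabla u\cdot\overline{\nabla(\phi v)}=-\int b\,\partial_tu(x,0)\,\bar g\,dx.$$
On the support of $\nabla\phi$ we have $|u|\le Ct$ and $|\nabla u|\le C$. Subtracting the two identities gives
$$\Big|\int b\,\partial_tu(x,0)\,\bar g\,dx\Big|\le C\iint|\nabla\phi|\,(t|\nabla v|+|v|)\le C\|g\|.$$
This forces $\partial_tu(\cdot,0)\in L^2(0,\frac12)$, a contradiction. ∎
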